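\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H^n_\infty}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-squeezing in the class $W^{2,n}$]{Non-squeezing for Lipschitz symplectic embeddings of class $W^{2,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gromov's non-squeezing theorem, with the sharp constant, for bi-Lipschitz embeddings in $\R^{2n}$ that are symplectic almost everywhere and of class $W^{2,n}$. The exponent is half of the critical one for the Sobolev embedding into $C^1$. More generally, we show that such an embedding preserves Viterbo's spectral invariant whenever its derivative lies in $W^{s,p}$ with $sp\ge n$. The proof smooths the images of almost all Lagrangian planes and does not approximate the embedding itself.
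\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $n\ge2$ and equip $\R^{2n}$ with coordinates $z=(x,y)$ and the forms
\[
\lambda=x\cdot dy,\qquad \omega=d\lambda .
\]
An injective, locally bi-Lipschitz map $\varphi\colon U\to\R^{2n}$ on an open set $U\subset\R^{2n}$ is called a \emph{Lipschitz symplectic embedding} if
\begin{equation}\label{eq:symp}
\varphi^*\omega=\omega\quad\text{almost everywhere.}
\end{equation}
Gromov \cite{Gr} proved that a smooth embedding satisfying \eqref{eq:symp} can map the ball $B(R)=\{|z|<R\}$ into the cylinder $Z(r)=\{x_1^2+y_1^2<r^2\}$ only if $R\le r$. We are concerned with the problem of whether this remains true for Lipschitz symplectic embeddings.

Non-squeezing passes to uniform limits of smooth symplectic embeddings, and such a limit satisfies \eqref{eq:symp} if it is bi-Lipschitz (cf.~\cite[Remark~2.1.2]{Hu2}, where a group of bi-Lipschitz symplectic homeomorphisms is studied). It does not seem to be known whether every Lipschitz symplectic embedding is such a limit. The mollifications of $\varphi$ satisfy \eqref{eq:symp} up to an error that is small in every $L^p$ with $p<\infty$. However, Moser's argument \cite{Mo} and the non-squeezing theorem for almost symplectic embeddings (cf.~\cite{Mu}) need an error that is small in $L^\infty$. For $\varphi\in W^{2,p}$ this is guaranteed only when $p\ge2n$. For instance, the spiral $z\mapsto e^{i\log|z|}z$ is a Lipschitz symplectic embedding that belongs to $W^{2,p}_{\rm loc}$ for every $p<2n$, and the error of its mollifications is the same at all scales.

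The closest earlier results allow a small closed singular set. Sackel, Song, Varolgunes and Zhu \cite{SSVZ} showed in dimension four that non-squeezing survives the removal from the ball of a closed set of Minkowski dimension less than two. Humili\`ere \cite{Hu1} showed that Hamiltonians with certain small singular sets define elements in the completion for Viterbo's distance. The discontinuities of the derivative of a Sobolev map, on the other hand, may be dense.

Our approach is to smooth only along $n$-dimensional planes, where the critical exponent is $n$ instead of $2n$. We use the observation of Schoen and Uhlenbeck \cite{SU} that mollification almost respects pointwise constraints when the mean oscillation is small (cf.~also \cite{BN}). Two difficulties arise. Firstly, a moving plane cannot avoid the singularities at all times. We pass over the exceptional times by estimating the spectral distance between two Lagrangians by the actions of their intersection points, which requires no smooth isotopy between them. Secondly, information about the individual planes has to be assembled into information about the whole map. For this we use a form of Viterbo's inverse reduction inequality \cite{Vi2}. It loses a dimensional constant, but we only apply it to quantities that tend to zero.

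Let $c(H)$ denote Viterbo's spectral invariant \cite{Vi1} of the time-one map of a compactly supported Hamiltonian $H$. It extends by continuity to continuous Hamiltonians, and the \emph{Viterbo capacity} of an open set $V\subset\R^{2n}$ is
\[
c(V)=\sup\{c(H): H\in C_c([0,1]\times V)\}.
\]
We write $H\circ\varphi^{-1}$ for the function $H(t,\varphi^{-1}(z))$, extended by zero.

\begin{theorem}[Invariance]\label{thm:main}
Let $U\subset\R^{2n}$ be open and convex, and let $\varphi\colon U\to\R^{2n}$ be a Lipschitz symplectic embedding. Suppose that
\begin{equation}\label{eq:sob}
D\varphi\in W^{s,p}_{\rm loc}(U)\quad\text{for some $0<s\le1$ and $p<\infty$ with $sp\ge n$.}
\end{equation}
Then $c(H\circ\varphi^{-1})=c(H)$ for every $H\in C_c([0,1]\times U)$. In particular, $c(\varphi(V))=c(V)$ for every open set $V\subset U$.
\end{theorem}

There is no restriction on the size of the Lipschitz constants or of the Sobolev norm, and $s$ may be arbitrarily small. We have not been able to remove \eqref{eq:sob} altogether, so the problem for arbitrary Lipschitz symplectic embeddings remains open. The final section explains where the argument stops.

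Since $c(B(r))=c(Z(r))=\pi r^2$, the theorem has the following consequence.

\begin{corollary}[Non-squeezing]
If a Lipschitz symplectic embedding $\varphi\colon B(R)\to Z(r)$ belongs to $W^{2,n}_{\rm loc}$, or more generally satisfies \eqref{eq:sob}, then $R\le r$.
\end{corollary}

\section{Smoothing along Lagrangian planes}
\noindent
We first isolate the consequence of \eqref{eq:sob} that is needed in the proof. We then introduce a Hofer-type distance between Lipschitz symplectic maps and smooth the images of Lagrangian planes.

\subsection{Mean oscillation}
For a locally bounded measurable function $f$ we set
\[
\osc(f;z,r)=\frac1{|B_r|^2}\int_{B_r(z)}\int_{B_r(z)}|f(u)-f(v)|\,du\,dv .
\]
We denote by $\Hc(O)$ the infimum of $\sum r_i^n$ over all countable covers of $O$ by balls of radii $r_i$.

\begin{definition}
We say that $f$ is \emph{quasi-VMO} on $U$ if for every compact $A\subset U$ and every $\ep>0$ there is a set $O$ with $\Hc(O)<\ep$ such that
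\[
\sup_{z\in A\setminus O}\osc(f;z,r)\to0\quad\text{as }r\to0 .
\]
A Lipschitz symplectic embedding is \emph{admissible} if its derivative is quasi-VMO.
\end{definition}

This is a local condition. We shall prove Theorem~\ref{thm:main} for all admissible embeddings.

\begin{lemma}\label{lem:adm}
A Lipschitz symplectic embedding that satisfies \eqref{eq:sob} is admissible. Compositions and inverses of admissible embeddings are admissible.
\end{lemma}

\begin{proof}
Put $f=D\varphi$ and let $U'\Subset U$ be a neighbourhood of $A$. Let $\mu$ be the finite measure on $U'$ whose density is $|Df|^p$ if $s=1$, and is
\[
u\mapsto\int_{U'}\frac{|f(u)-f(v)|^p}{|u-v|^{2n+sp}}\,dv
\]
if $s<1$. The inequalities of H\"older and Poincar\'e give, for $z\in A$ and small $r$,
\[
\osc(f;z,r)^p\le Cr^{sp-2n}\mu(B_r(z))\le Cr^{-n}\mu(B_r(z)).
\]
Let $O(\delta,\rho)$ be the set of $z\in A$ with $\mu(B_r(z))>\delta r^n$ for some $r<\rho$. There are disjoint balls $B_i$ of this kind whose fivefold enlargements cover $O(\delta,\rho)$. Their radii satisfy $\sum r_i^n\le\delta^{-1}\mu(\bigcup B_i)$, and hence $|\bigcup B_i|\le C\rho^n\delta^{-1}\mu(U')$. Since $\mu$ is absolutely continuous, it follows that $\Hc(O(\delta,\rho))\to0$ as $\rho\to0$. We can therefore take $O=\bigcup_kO(1/k,\rho_k)$ with sufficiently small $\rho_k$.

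For the second claim we work on compact sets. If $\psi$ is $L$-bi-Lipschitz, then
\[
\osc(f\circ\psi;z,r)\le C\osc(f;\psi(z),Lr),
\]
and $\psi^{-1}$ increases $\Hc$ by at most a bounded factor. Thus $f\circ\psi$ is quasi-VMO whenever $f$ is. Products of quasi-VMO functions are quasi-VMO, and the inverse of a symplectic matrix depends linearly on that matrix. The claim now follows from the chain rule, which holds almost everywhere for bi-Lipschitz maps.
\end{proof}

\subsection{Lipschitz Hamiltonian paths}
Our Hamiltonians are merely continuous, so we define them through the Poincar\'e--Cartan integral.

\begin{definition}
Let $I$ be a compact interval and let $\Omega\subset I\times\R^{2n}$ be relatively open. Let $\hat\varphi(t,z)=(t,\varphi_t(z))$ be a locally bi-Lipschitz embedding of $\Omega$ such that each $\varphi_t$ is admissible. We call $(\varphi_t)$ a \emph{path with Hamiltonian} $K$ if $K$ is a continuous function on $\hat\varphi(\Omega)$ and
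\begin{equation}\label{eq:PC}
\int_{\hat\varphi\circ\kappa}(\lambda+K\,dt)=\int_\kappa\lambda
\end{equation}
for every contractible closed Lipschitz curve $\kappa$ in $\Omega$.
\end{definition}

Condition \eqref{eq:PC} is local, as one sees by subdividing a Lipschitz null-homotopy. It holds for the flow $\dot x=\partial_yK$, $\dot y=-\partial_xK$ of a smooth Hamiltonian. By Proposition~\ref{prop:app}(i), it holds for a constant path with $K=0$. If $(\varphi_t)$ and $(\psi_t)$ have Hamiltonians $K$ and $H$, then it follows directly from \eqref{eq:PC} that
\begin{equation}\label{eq:rules}
\begin{aligned}
&(\varphi_t\psi_t)\ \text{ has Hamiltonian }\ K_t+H_t\circ\varphi_t^{-1},\\
&(\varphi_t^{-1})\ \text{ has Hamiltonian }\ -K_t\circ\varphi_t .
\end{aligned}
\end{equation}

Let $\G$ be the group of compactly supported admissible homeomorphisms of $\R^{2n}$. It contains the group $\Ham$ of time-one maps of smooth compactly supported Hamiltonians. For a \emph{path in} $\G$ we require that $\chi_t=\id$ and $K_t=0$ outside a compact set independent of $t$. Its \emph{length} is
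\[
\|K\|=\int_I\max|K_t|\,dt .
\]
Let $d(\chi,\chi')\in[0,\infty]$ be the infimum of the total lengths of finite chains of paths in $\G$ from $\chi$ to $\chi'$. By \eqref{eq:rules}, $d$ is a bi-invariant pseudo-distance.

Every $\chi\in\G$ has a unique compactly supported Lipschitz function $W_\chi$ with $\chi^*\lambda-\lambda=dW_\chi$. For a path in $\G$ and a Lipschitz curve $\kappa$ from $(t,z)$ to $(t',z')$ we have
\begin{equation}\label{eq:open}
\int_{\hat\chi\circ\kappa}(\lambda+K\,dt)-\int_\kappa\lambda=W_{\chi_{t'}}(z')-W_{\chi_t}(z).
\end{equation}
Indeed, by \eqref{eq:PC} the left-hand side depends only on the end points. It can therefore be computed along a curve on which time changes only outside the supports.

\subsection{Exact approximations}
We regard $\R^{2n}$ as $T^*\R^n$ with base variable $y$, so that $\lambda$ is the canonical form. Let $\chi=(X,Y)\in\G$ and $x\in\R^n$. We put $\chi^x(z)=\chi(z+(x,0))-(x,0)$ and
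\[
\iota^x_\chi(y)=\chi^x(0,y)=\big(X(x,y)-x,\,Y(x,y)\big),\qquad h^x_\chi(y)=W_{\chi^x}(0,y).
\]

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $\chi\in\G$. For almost every $x\in\R^n$ there are smooth embeddings $\iota_r\colon\R^n\to\R^{2n}$ and smooth functions $h_r$, defined for small $r>0$, such that
\begin{enumerate}
\item $\iota_r^*\lambda=dh_r$;
\item $\iota_r(y)=(0,y)$ and $h_r(y)=0$ outside a compact set independent of $r$;
\item $\iota_r\to\iota^x_\chi$ and $h_r\to h_\chi^x$ uniformly as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of a set $O$ to the $x$-variables has outer measure at most $C\Hc(O)$. Hence for almost every $x$ we have
\[
\beta(r):=\sup_{y\in\R^n}\osc(D\chi;(x,y),r)\to0\quad\text{as }r\to0.
\]
Fix such an $x$. After replacing $\chi$ by $\chi^x$ we may assume that $x=0$. Let $L$ be a bi-Lipschitz constant of $\chi$. Let $\chi_r=(X_r,Y_r)$ and $W_r$ be the mollifications of $\chi$ and $W_\chi$ by a non-negative even kernel supported in $B_r(0)$, and set $j_r=\chi_r(0,\cdot)$. The constants below do not depend on $r$.

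\emph{Embeddedness}. Put $M=4L^2$. Since $|\chi_r-\chi|\le Lr$, we have
\begin{equation}\label{eq:far}
|j_r(y)-j_r(y')|\ge\frac{|y-y'|}{2L}\quad\text{whenever }|y-y'|\ge Mr .
\end{equation}
Let $P$ be the mean of $D\chi$ over $B_{(M+1)r}((0,y))$. On the concentric ball of radius $Mr$ we have $|D\chi_r-P|\le C\beta((M+1)r)=o(1)$, uniformly in $y$. Applying \eqref{eq:far} with $|y-y'|=Mr$ shows that $|Pe|\ge\frac1{2L}-o(1)$ for all unit vectors $e\in\{0\}\times\R^n$. It follows that, for small $r$,
\[
|j_r(y)-j_r(y')|\ge\frac{|y-y'|}{3L}\quad\text{for all }y,y' .
\]

\emph{The error}. Consider the compactly supported one-form
\[
\alpha_r=\chi_r^*\lambda-\lambda-dW_r=X_r\cdot dY_r-(X\cdot dY)_r ,
\]
where the last term is the mollification of $X\cdot dY$. As $\chi$ is Lipschitz, $|\alpha_r|\le Cr$. At a point $(0,y)$ the matrix $D\chi_r$ is within $C\beta(r)$ of a symplectic matrix of norm at most $L$. So $d\alpha_r=\chi_r^*\omega-\omega$ is bounded there by $C\beta(r)$. The restriction $a_r$ of $\alpha_r$ to $\{0\}\times\R^n$ therefore satisfies
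\[
j_r^*\lambda=dW_r(0,\cdot)+a_r,\qquad |a_r|\le Cr,\qquad |da_r|\le C\beta(r).
\]

\emph{Extension of the error}. There is a smooth map $\rho_r\colon\R^{2n}\to\R^n$ with $\rho_r\circ j_r=\id$ and $|D\rho_r|\le C$. To see this, choose $\sigma>0$ so small that the nearest point projection $\Pi$ onto $j_r(\R^n)$ is smooth with $|D\Pi|\le2$ on the tube of radius $2\sigma$. Extend $j_r^{-1}$ to a $C$-Lipschitz map on $\R^{2n}$ and mollify it at scale $\sigma$. On the tube, the result differs from $j_r^{-1}\circ\Pi$ by at most $C\sigma$. We obtain $\rho_r$ by patching these two maps with a cut-off function whose gradient is at most $C/\sigma$.

Let $\zeta$ be a fixed compactly supported cut-off function that equals one on $j_r(\operatorname{supp}a_r)$ for all small $r$. Then $b_r=\zeta\rho_r^*a_r$ satisfies
\[
j_r^*b_r=a_r,\qquad |b_r|\le Cr,\qquad |db_r|\le C(r+\beta(r)).
\]

\emph{Correction}. For small $r$ the forms $\lambda_t=\lambda-tb_r$, $0\le t\le1$, have uniformly non-degenerate differentials. Define the vector field $v_t$ by $d\lambda_t(v_t,\cdot)=b_r$ and let $g_t$ be its flow. Then $|v_t|\le Cr$, and Cartan's formula gives
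\[
\frac d{dt}g_t^*\lambda_t=d\,g_t^*\big(\lambda_t(v_t)\big).
\]
Hence $g_1^*\lambda_1=\lambda+dk_r$, where $|k_r|+|g_1-\id|\le Cr$ and both $k_r$ and $g_1$ are supported in $\operatorname{supp}\zeta$. Since $j_r^*\lambda_1=dW_r(0,\cdot)$, the maps
\[
\iota_r=g_1^{-1}\circ j_r,\qquad h_r=W_r(0,\cdot)-k_r\circ\iota_r
\]
have the required properties.
\end{proof}

By (2), adding the point at infinity of the zero section turns $\iota_r(\R^n)$ into an embedded exact Lagrangian sphere in $T^*S^n$. For $S\in\Ham$ we denote by $L_x(S)$ the sphere obtained in the same way from $\iota_S^x$.

\section{Spectral invariants}

\subsection{Results from the smooth theory}
Homology is taken with coefficients in $\Z/2$. Let $N$ be a closed connected manifold. A Lagrangian in $T^*N$ that is Hamiltonian isotopic to the zero section $0_N$ has a generating function $F\colon E=N\times\R^k\to\R$ which, outside a compact set, equals a non-degenerate quadratic form on $\R^k$ plus a constant (cf.~\cite{Si,Vi1,Th}).

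For any function $F$ with this behaviour at infinity, put $E^a=\{F<a\}$ and write $E^{-\infty}$ for a sufficiently low sublevel set. Up to a shift of degree, $H_*(E,E^{-\infty})\cong H_*(N)$. The numbers $c_-(F)$ and $c_+(F)$ are the infima of those $a$ for which the point class and the fundamental class, respectively, lie in the image of
\begin{equation}\label{eq:incl}
H_*(E^a,E^{-\infty})\to H_*(E,E^{-\infty}).
\end{equation}
They depend continuously on $F$ in the uniform norm. Every class is a cap product with the fundamental class, so \eqref{eq:incl} is onto for $a>c_+(F)$.

For $S=(X,Y)\in\Ham$ consider the twisted graph
\[
\Gamma_S=\{(x,Y;\,y-Y,\,X-x):(x,y)\in\R^{2n}\}\subset T^*\R^{2n},
\]
where $(x,Y)$ is the base point. It compactifies to a Lagrangian in $T^*S^{2n}$. Let $F$ be a generating function for it whose critical value over infinity is zero, and set $c(S)=c_+(F)$. We use the following results of Viterbo \cite{Vi1} (cf.~also \cite{Sa}).

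\begin{theorem}\label{thm:V}
The number $c(S)$ is well defined and is invariant under conjugation by elements of $\Ham$ and by affine symplectic maps. It satisfies $c(SS')\le c(S)+c(S')$. The associated capacity satisfies $c(B(r))=c(Z(r))=\pi r^2$.
\end{theorem}

We also need the spectral distance between Lagrangians that are not known to be Hamiltonian isotopic.

\begin{theorem}\label{thm:L}
There is a pseudo-distance $\gamma$ on the set of embedded exact Lagrangian spheres in $T^*S^n$ with the following properties.
\begin{enumerate}
\item If $\lambda|_L=dh$ and $\lambda|_{L'}=dh'$, then $\gamma(L,L')$ is the difference of two values of $h-h'$ on $L\cap L'$.
\item If $L$ is Hamiltonian isotopic to $0_{S^n}$ and has generating function $F$, then $\gamma(0_{S^n},L)=c_+(F)-c_-(F)$.
\item In the situation of \textup{(2)}, for every $a$ and every $\eta>\gamma(0_{S^n},L)$ the kernel of \eqref{eq:incl} is mapped to zero in $H_*(E^{a+\eta},E^{-\infty})$.
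\end{enumerate}
\end{theorem}

These spheres are all Floer-theoretically isomorphic to the zero section (cf.~\cite{FSS,Ab}). For the resulting definition of $\gamma$, the triangle inequality and (1), see \cite{Sh,GV}. Property (2) follows from the identification of filtered Floer homology with the homology of generating functions \cite{MO}. Under that identification, (3) is the theorem of Kislev and Shelukhin \cite{KS} that the boundary depth is at most the spectral norm.

\subsection{Continuity along Lipschitz paths}
We first show that a short Lipschitz path moves almost every plane by a small spectral distance.

\begin{lemma}\label{lem:planes}
If $S\in\Ham$ and $d(\id,S)<\ep$, then $\gamma(0_{S^n},L_x(S))\le2\ep$ for almost every $x\in\R^n$.
\end{lemma}

\begin{proof}
Choose a finite chain of paths in $\G$ from $\id$ to $S$ with total length less than $\ep$, each parametrised by $[0,1]$. For almost every $x$, the conclusion of Lemma~\ref{lem:smooth} holds at all rational times of all these paths. Fix such an $x$.

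Let $(\chi_t)$ be one of the paths and let $K$ be its Hamiltonian. Write $\iota_t=\iota^x_{\chi_t}$ and $h_t=h^x_{\chi_t}$. Suppose that $\iota_t(y)=\iota_{t'}(y')$ with $t<t'$. Since $\hat\chi$ is bi-Lipschitz, $|y-y'|\le C(t'-t)$. We apply \eqref{eq:open} to the path $(\chi_t^x)$ and the segment $\kappa$ from $(t,0,y)$ to $(t',0,y')$. The form $\lambda$ vanishes on $\kappa$. The image of $\kappa$ projects to a \emph{closed} curve in $\R^{2n}$ of length at most $C(t'-t)$, so the integral of $\lambda$ over it is $O((t'-t)^2)$. Hence
\begin{equation}\label{eq:action}
|h_{t'}(y')-h_t(y)|\le\delta(t,t'):=\int_t^{t'}\max|K_u|\,du+C(t'-t)^2 .
\end{equation}

For rational $t$ let $L_{t,r}$ be the spheres given by Lemma~\ref{lem:smooth}. We use the same spheres at the common end point of two consecutive paths. At the two ends of the chain we take $0_{S^n}$ and $L_x(S)$ themselves.

Outside a fixed compact subset of $\R^{2n}$, the spheres $L_{t,r}$ and $L_{t',r}$ coincide with the zero section and their primitives vanish. Any sequence of their intersection points inside that set subconverges, as $r\to0$, to an intersection point of $\iota_t$ and $\iota_{t'}$, and the values of the primitives converge as well. Thus \eqref{eq:action} and Theorem~\ref{thm:L}(1) give
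\[
\limsup_{r\to0}\gamma(L_{t,r},L_{t',r})\le2\delta(t,t').
\]
Divide each path into $m$ equal steps and use the triangle inequality. Letting $r\to0$ yields $\gamma(0_{S^n},L_x(S))\le2\ep+C/m$, and $m$ is arbitrary.
\end{proof}

The next step is an inverse reduction inequality in the sense of \cite{Vi2}. We include a proof of the version we need.

\begin{proposition}\label{prop:cont}
For all $S,S'\in\Ham$ we have
\[
|c(S)-c(S')|\le(5n+8)\,d(S,S').
\]
\end{proposition}

\begin{proof}
By the subadditivity of $c$ and the invariance of $d$, it suffices to show that $d(\id,S)<\ep$ implies $c(S)\le(5n+8)\ep$.

\emph{Slicing the generating function}. Choose an open ball $D\subset\R^n$ such that $S$ is compactly supported in $D\times D$, and let $F_0$ be a normalised generating function of $\Gamma_S$. Over a neighbourhood of $S^{2n}\setminus(D\times D)$ the graph $\Gamma_S$ is the zero section. So over each point outside $D\times D$, the restriction of $F_0$ to the fibre has a single critical point, which is non-degenerate and has value zero.

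Choose a smooth map $\pi\colon S^n\times S^n\to S^{2n}$ which is the identity on $D\times D$ and maps the complement of $D\times D$ into the complement. Put $F=F_0\circ(\pi\times\id)$ on $E=S^n\times S^n\times\R^k$. As $\pi$ has degree one,
\[
c(S)=c_+(F_0)\le c_+(F).
\]
Write $F_x=F(x,\cdot,\cdot)$. The coordinate $x$ is a submersion on $\Gamma_S$, so $F_x$ is a generating function of $L_x(S)$ for $x\in D$. For $x\notin D$ it generates the zero section. By Lemma~\ref{lem:planes}, Theorem~\ref{thm:L}(2) and continuity, we have $c_+(F_x)-c_-(F_x)\le2\ep$ for every $x\in S^n$. Restricting $F_x$ to the fibre over a point outside $D$ shows that $c_-(F_x)\le0$. Hence $c_+(F_x)\le2\ep$.

\emph{Local vanishing}. For $V\subset S^n$ let $E_V=V\times S^n\times\R^k$ and $E^a_V=E_V\cap E^a$. If $a>2\ep$, the map \eqref{eq:incl} for $F_x$ is onto. The connecting homomorphism then identifies $H_*(E_x,E_x^a)$ with its kernel. By Theorem~\ref{thm:L}(3),
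\begin{equation}\label{eq:zero}
H_*(E_x,E_x^a)\to H_*(E_x,E_x^{a+3\ep})\quad\text{vanishes for all }a>2\ep .
\end{equation}
Say that an open set $V$ has \emph{depth} $\eta$ if $H_*(E_V,E_V^a)\to H_*(E_V,E_V^{a+\eta})$ vanishes for all $a>2\ep$. If $|F_{x'}-F_x|<\ep$ for all $x'\in V$, then
\[
E_V^a\subset V\times E_x^{a+\ep}\subset V\times E_x^{a+4\ep}\subset E_V^{a+5\ep}.
\]
By \eqref{eq:zero} and the K\"unneth formula, every open set of sufficiently small diameter therefore has depth $5\ep$. The same then holds for every disjoint union of such sets.

\emph{Gluing}. The open stars in the barycentric subdivision of a fine triangulation give a cover of $S^n$ by sets $V_0,\dots,V_n$, each of which is a disjoint union of small open sets. Every open subset of a $V_i$ has depth $5\ep$.

Suppose that $V$ has depth $\eta\ge5\ep$, and take a class in $H_*(E_{V\cup V_i},E^a_{V\cup V_i})$ with $a>2\ep$. After $a$ is raised by $5\ep$, its Mayer--Vietoris boundary over $V\cap V_i$ vanishes. It is then a sum of classes coming from $V$ and $V_i$, both of which vanish after $a$ is raised by a further $\eta$. Thus $V\cup V_i$ has depth $\eta+5\ep$.

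By induction, $S^n$ has depth $5(n+1)\ep$. Starting from $a=3\ep$, we find that $H_*(E,E^{-\infty})$ is mapped to zero in $H_*(E,E^{(5n+8)\ep})$. This gives $c_+(F)\le(5n+8)\ep$.
\end{proof}

Let $\G_0$ be the closure of $\Ham$ in $(\G,d)$. By Proposition~\ref{prop:cont}, $c$ extends to a Lipschitz function on $\G_0$ which is invariant under conjugation by $\Ham$.

Suppose that $(\chi_t)_{0\le t\le1}$ is a path in $\G$ with $\chi_0=\id$ and Hamiltonian $K$. If $(S_t)$ is the flow of a smooth compactly supported $K'$, then $(S_t^{-1}\chi_t)$ has length $\|K-K'\|$ by \eqref{eq:rules}. Letting $K'\to K$, we obtain
\begin{equation}\label{eq:end}
\chi_1\in\G_0\quad\text{and}\quad c(\chi_1)=c(K).
\end{equation}

\subsection{Deformation to a linear map}
We now rescale $\varphi$ about a point of differentiability and show that the spectral invariant does not change along the way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
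By Lemma~\ref{lem:adm}, $\varphi$ is admissible. By approximation we may assume that $H$ is smooth. After translations we may also assume that $0\in U$, that $\varphi(0)=0$, and that $\varphi$ is differentiable at $0$ with symplectic derivative $P$.

Let $(\theta_t)$ be the flow of $H$, and let $A\subset U$ be a compact set containing the support of every $H_t$. For $0<\tau\le1$ define
\[
\varphi_\tau(z)=\tau^{-1}\varphi(\tau z)\quad(z\in U),\qquad \psi_\tau=\varphi_\tau\theta_1\varphi_\tau^{-1},
\]
where $\psi_\tau$ is extended by the identity outside $\varphi_\tau(A)$. For fixed $\tau$, the path $t\mapsto\varphi_\tau\theta_t\varphi_\tau^{-1}$ lies in $\G$ and has Hamiltonian $H\circ\varphi_\tau^{-1}$. So \eqref{eq:end} gives
\begin{equation}\label{eq:ctau}
\psi_\tau\in\G_0\quad\text{and}\quad c(\psi_\tau)=c(H\circ\varphi_\tau^{-1}).
\end{equation}

Fix $0<\tau_0<1$. By Proposition~\ref{prop:app}(ii), the family $(\varphi_\tau)_{\tau_0\le\tau\le1}$ is a path with a continuous Hamiltonian $G$. By \eqref{eq:rules} and locality, $(\psi_\tau)$ is a path in $\G$. Its Hamiltonian equals $G_\tau-G_\tau\circ\psi_\tau^{-1}$ on the compact set
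\[
\hat A=\{(\tau,\varphi_\tau(z)):\tau_0\le\tau\le1,\ z\in A\}
\]
and vanishes elsewhere.

Given $\ep>0$, choose a smooth compactly supported $G'$ with $|G-G'|\le\ep$ on $\hat A$, and let $(g_\tau)$ be its flow with $g_{\tau_0}=\id$. By \eqref{eq:rules}, the path $(g_\tau^{-1}\psi_\tau g_\tau)$ has Hamiltonian $R_\tau\circ g_\tau$, where
\[
R_\tau=(G_\tau-G'_\tau)-(G_\tau-G'_\tau)\circ\psi_\tau^{-1}\quad\text{on }\hat A
\]
and $R_\tau=0$ elsewhere. As $\psi_\tau$ preserves $\varphi_\tau(A)$, we have $|R|\le2\ep$. Consequently
\[
|c(\psi_1)-c(\psi_{\tau_0})|=|c(g_1^{-1}\psi_1g_1)-c(\psi_{\tau_0})|\le2(5n+8)\ep .
\]
Since $\ep$ is arbitrary, \eqref{eq:ctau} shows that $c(H\circ\varphi^{-1})=c(H\circ\varphi_{\tau_0}^{-1})$.

The map $\varphi^{-1}$ is differentiable at $0$ with derivative $P^{-1}$. Hence the rescalings of $\varphi$ and $\varphi^{-1}$ converge to $P$ and $P^{-1}$ uniformly on compact sets. It follows that $H\circ\varphi_{\tau_0}^{-1}\to H\circ P^{-1}$ uniformly as $\tau_0\to0$, with supports in a fixed compact set. By Theorem~\ref{thm:V},
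\[
c(H\circ\varphi^{-1})=c(H\circ P^{-1})=c(H).
\]
Finally, $H\mapsto H\circ\varphi^{-1}$ maps $C_c([0,1]\times V)$ bijectively onto $C_c([0,1]\times\varphi(V))$, so $c(\varphi(V))=c(V)$.
\end{proof}

\section{Epilogue}
\noindent
Theorem~\ref{thm:main} leaves two questions unanswered.
\begin{enumerate}
\item Does non-squeezing hold for every Lipschitz symplectic embedding?
\item Are the embeddings in Theorem~\ref{thm:main} locally uniform limits of smooth symplectic embeddings?
\end{enumerate}
Admissibility is needed only for Lemma~\ref{lem:smooth}. If the conclusion of that lemma held for every compactly supported Lipschitz symplectic homeomorphism, the rest of the proof would answer the first question affirmatively.

Below the exponent $n$, however, such a smoothing cannot follow from the regularity of the Lagrangian alone. For $n\ge3$, Eliashberg and Murphy \cite{EM} constructed exact Lagrangian spheres in $\R^{2n}$ that are embedded with a single conical point. These are bi-Lipschitz and of class $W^{2,p}$ for every $p<n$, while $\R^{2n}$ contains no smooth closed embedded exact Lagrangian \cite{Gr}. An extension of Lemma~\ref{lem:smooth} to $p<n$ would thus have to make further use of the ambient homeomorphism. These examples do not show that the exponent in Theorem~\ref{thm:main} is optimal.

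Our argument gives no information on the second question, since the smooth maps it produces are close to the Lipschitz ones only with respect to $d$.

\appendix
\section{The Hamiltonian of the rescaled embeddings}
\noindent
We verify \eqref{eq:PC} for the two non-smooth families used above.

\begin{proposition}\label{prop:app}
Let $\varphi$ be a Lipschitz symplectic embedding of a convex open set $U$.
\begin{enumerate}
\item[(i)] There is a locally Lipschitz function $w$ on $U$ such that every Lipschitz curve $\kappa$ in $U$ from $z$ to $z'$ satisfies
\[
\int_{\varphi\circ\kappa}\lambda-\int_\kappa\lambda=w(z')-w(z).
\]
\item[(ii)] Suppose that $0\in U$ and put $m(x,y)=x\cdot y$. For $0<\tau_0\le\tau\le1$, the family $\varphi_\tau(z)=\tau^{-1}\varphi(\tau z)$ satisfies \eqref{eq:PC} with the continuous Hamiltonian given by
\[
G_\tau(\varphi_\tau(z))=\tau^{-1}\big(m(\varphi_\tau(z))-m(z)\big)-2\tau^{-3}w(\tau z).
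\]
\end{enumerate}
\end{proposition}

\begin{proof}
For Lipschitz maps $d(\varphi^*\lambda)=\varphi^*\omega$ in the sense of distributions. So the locally bounded form $\varphi^*\lambda-\lambda$ is closed, and it has a locally Lipschitz primitive $w$. By Fubini's theorem, the identity in (i) holds for almost every small translate of $\kappa$. Both sides depend continuously on the translation, since the integral of $\lambda$ is continuous under uniform convergence of uniformly Lipschitz curves. This proves (i).

For (ii), consider a closed Lipschitz curve $(\tau,z)$ and put $u=\varphi(\tau z)$. For a curve $v$ in $\R^{2n}$, write $\lambda[v]$ for the pull-back of $\lambda$. Applying (i) to all subarcs of $\tau z$ gives
\[
\lambda[u]=\lambda[\tau z]+d\big(w(\tau z)\big)=\tau^2\lambda[z]+\tau m(z)\,d\tau+d\big(w(\tau z)\big).
\]
We also have $\lambda[u/\tau]=\tau^{-2}\lambda[u]-\tau^{-1}m(u/\tau)\,d\tau$. Combining these identities yields
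\[
\lambda[\varphi_\tau(z)]+G_\tau(\varphi_\tau(z))\,d\tau=\lambda[z]+d\big(\tau^{-2}w(\tau z)\big),
\]
and integration over the closed curve gives \eqref{eq:PC}.
\end{proof}

\end{document}
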